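\documentclass[a4paper, oneside]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newtheorem{problem}[definition]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Per}{\mathcal{P}}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\suf}{suf}

\begin{document}

\title{On the inverse Lyapunov exponents and the dynamics of surjective cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
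\maketitle

\begin{abstract}
We consider arbitrary surjective one-dimensional cellular automata (CA). The inverse branches of such a CA $F$ may transmit information at unbounded speed, but we show that their average Lyapunov exponent is always finite. We use this to determine the dynamics of the composition $\sigma^kF$ with a shift, for every $k$ beyond a computable bound. Let $D=N^kI$, where $N$ is the size of the alphabet and the integer $I$ is given by a Welch index of $F$. On one-sided configurations $\sigma^kF$ is finitarily isomorphic to the uniform Bernoulli shift on $D$ symbols. Its topological entropy is $\log D$, the uniform measure is its unique measure of maximal entropy, and it has $(1+o(1))D^n$ traces of period $n$. Results of this kind were known for closing CA. We also prove a quantitative approximation to the dense periodic points conjecture: for all large $n$, any given word occurs at the origin of a configuration on which $\sigma^kF$ has period $n$ in every cell up to a position exponential in $n$. The conjecture itself remains open.
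\end{abstract}

\noindent\textbf{Keywords:} Cellular automata, Lyapunov exponents, Entropy, Bernoulli shifts, Periodic points

\section{Introduction}

A one-dimensional cellular automaton (CA) updates a bi-infinite row of symbols by applying one local rule everywhere. Its Lyapunov exponents, introduced in \cite{She92a} and studied further in \cite{Tis00}, measure how fast a perturbation can travel along the row. Kopra \cite{Kop20} proved that they cannot be computed even for reversible CA, and he found their average values for multiplication automata. Topological entropy is uncomputable as well \cite{HKC92}. One can still ask whether Lyapunov exponents give structure theorems for CA, as they do in differentiable dynamics. There, non-zero exponents lead to Bernoulli components \cite{Pes77} and to periodic orbits \cite{Kat80}.

It is easy to make all information in a CA $F$ flow to the left, by passing to $\sigma^kF$ for a large power $\sigma^k$ of the shift. If $F$ is right-closing, this is enough. The map $\sigma^kF$ is then positively expansive on one-sided configurations, so it is conjugate to a shift of finite type and the uniform measure is its measure of maximal entropy \cite{Nas95,BM97,BFF97}. Boyle and Kitchens \cite{BK99} used this approach to prove that closing CA have dense periodic points. Bernoulli properties of permutive CA were established in \cite{She92b}, and the linear dependence of the measure theoretical entropy on large $k$ goes back to Milnor's work on directional entropy \cite{Mil88}.

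For a surjective CA that is not right-closing, no $k$ gives a positively expansive map, because information can travel arbitrarily far in a single step of \emph{backward} time. Non-closing CA are also the open case of a central problem of the subject, the conjecture that every surjective CA has a dense set of periodic points \cite{BK99,BL07}. Besides closing CA, the conjecture is known for CA with an equicontinuity point \cite{BT00}.

We will show that \emph{every} surjective CA has a finite average Lyapunov exponent in backward time (Theorem \ref{speed}). This makes $\sigma^kF$ non-uniformly hyperbolic for all $k$ beyond a computable bound, and we describe its dynamics explicitly. It is finitarily isomorphic to a one-sided full shift (Theorem \ref{bernoulli}). Its topological entropy is given by a closed formula, and the uniform measure is the only measure that attains it (Theorem \ref{entropy}). We count its periodic traces (Theorem \ref{count}) and prove a closing lemma on exponentially long windows (Theorem \ref{closing}). To our knowledge these results are new for CA that are not right-closing.

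We do not settle the conjecture. For the temporal period $n$, a window of length about $D^n$ would suffice for it. We reach the length $D^{\delta n}$, with a constant $\delta>0$ that is determined by how far $F$ is from being right-closing. For right-closing CA we may take $\delta>1$, which recovers the theorem of Boyle and Kitchens on full shifts.

The proofs start from Welch's argument with maximal sets of compatible extensions \cite[Section 14]{Hed69}. The isomorphism is constructed by coupling from the past in the sense of Propp and Wilson \cite{PW96}, and the closing argument is modeled on Katok's \cite{Kat80}. The observation that makes these methods apply is that the boundary of the region recoverable in backward time moves exactly like a random walk with independent steps.

\section{Preliminaries}

Let $A$ be an ordered alphabet of $N\geq2$ letters. We index words from $0$, denote the empty word by $\epsilon$, and write $x[i,j)=x[i]\cdots x[j-1]$. We write $u\preceq x$ if the word $u$ is a prefix of the word or one-sided sequence $x$, and we let $[u]=\{x\in A^\N\mid u\preceq x\}$. The shift is given by $\sigma(x)[i]=x[i+1]$. The uniform Bernoulli measures on $A^\Z$ and $A^\N$ are both denoted by $\mu$.

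Every CA is the composition of a power of $\sigma$ and a CA with memory $0$. Accordingly, \emph{throughout the paper $F$ is a surjective CA} of the form
\[F(x)[i]=f(x[i],\dots,x[i+r]),\qquad r\geq1.\]
This formula defines $F$ both on $A^\Z$ and on $A^\N$, and it extends $f$ to maps $A^{n+r}\to A^n$ for $n\geq0$. We use the following classical fact, which implies that $F$ preserves $\mu$.

\begin{theorem}{\cite[Theorem 5.4]{Hed69}}\label{balance}
Every word has exactly $N^r$ preimages under $f$.
\end{theorem}

Let $W_s^-(x)$ be the set of configurations that agree with $x\in A^\Z$ at all positions $i\leq s$. The elements of $\bigcup_sW_s^-(x)$ are \emph{left asymptotic} to $x$. We say that $F$ is \emph{right-closing} if distinct left asymptotic configurations always have distinct images. The left Lyapunov exponents of $F$ are growth rates of
\[\Lambda_n^-(x)=\min\{s\geq0\mid F^i(W_s^-(x))\subseteq W_0^-(F^i(x))\mbox{ for }1\leq i\leq n\}.\]
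We will need the corresponding quantity for the inverse branches of $F$.

\begin{definition}
Let $\widehat\Lambda_n(x)\in\N\cup\{\infty\}$ be the least $s$ such that every $x'$ that is left asymptotic to $x$ and satisfies $F^n(x')\in W_0^-(F^n(x))$ belongs to $W_{-s}^-(x)$. The \emph{average inverse Lyapunov exponent} of $F$ is $\liminf_n\frac1n\int\widehat\Lambda_n\,d\mu$.
\end{definition}

If $F$ is not right-closing, then already $\widehat\Lambda_1$ is unbounded.

The \emph{trace} of $x$ under a CA $G$ on a finite interval $J$ is the sequence $(G^t(x)|_J)_{t\geq0}$. The topological entropy $h(G)$ is the supremum over $J$ of the exponential growth rate of the number of traces of length $n$. For a $G$-invariant measure $\eta$, the entropy $h_\eta(G)\leq h(G)$ is the supremum over $J$ of the entropy rate of the trace. An isomorphism between measure preserving systems on sequence spaces is \emph{finitary} if, in both directions, each output symbol is almost surely determined by finitely many input symbols. For natural extensions, ergodic decompositions and the Shannon--McMillan--Breiman theorem we refer to \cite{Pet83,Wal82}.

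\section{Resolving Words and the Speed of the Inverse}

In this section we construct inverse branches of $F$ and estimate their speed. Denote the first and the last $r$ letters of a word $u$ by $\pre(u)$ and $\suf(u)$. For $a\in A^r$ and a word $y$ let
\[S(a,y)=\{u\in A^{\abs y+r}\mid\pre(u)=a,\ f(u)=y\},\qquad\nu(a,y)=\abs{S(a,y)}.\]
Theorem \ref{balance} and the definitions give
\begin{gather}
\sum_{a\in A^r}\nu(a,y)=N^r,\qquad\sum_{b\in A}\nu(a,yb)=N\nu(a,y),\label{sums}\\
\nu(a,yz)=\sum_{u\in S(a,y)}\nu(\suf(u),z).\label{concat}
\end{gather}

\begin{definition}
The \emph{right Welch index} of $F$ is $R=\max_{a,y}\nu(a,y)$, and we denote $I=N^r/R$. A word $m$ is \emph{resolving} if $\nu(a,m)\in\{0,R\}$ for every $a\in A^r$.
\end{definition}

\begin{lemma}\label{exist}
If $\nu(a,y)=R$, then $\nu(a,yz)=R$ for every word $z$. Resolving words exist, and a word with a resolving factor is resolving.
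\end{lemma}
\begin{proof}
The first claim follows from the second identity of \eqref{sums} and the maximality of $R$.

Fix $a_0,y_0$ with $\nu(a_0,y_0)=R$. For any $a\in A^r$ the word $z_a=f(aa_0)y_0$ satisfies $\nu(a,z_a)=R$ by \eqref{concat}. Choose a word $m$ for which the number of $a$ with $\nu(a,m)=R$ is as large as possible. If $0<\nu(a,m)<R$ for some $a$, pick $u\in S(a,m)$. Then $\nu(a,mz_{\suf(u)})=R$, and by the first claim the word $mz_{\suf(u)}$ contradicts the choice of $m$. Thus $m$ is resolving.

If $m$ is resolving, then so is $mz$ by the first claim. So is $ym$, because by \eqref{concat} the number $\nu(a,ym)\leq R$ is a multiple of $R$.
\end{proof}

By \eqref{sums}, a resolving word $w$ satisfies $\nu(a,w)=R$ for exactly $I$ words $a$, so $I$ is an integer. We list these words in lexicographic order as $a_1(w),\dots,a_I(w)$. The list does not change when $w$ is extended to the right.

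\begin{lemma}\label{branch}
Let $m$ be resolving, let $y$ be any word and let $1\leq j\leq I$. There is a unique word $u=u_j(y,m)$ in $S(a_j(ym),y)$ with $\nu(\suf(u),m)>0$. These words have the following properties.
\begin{enumerate}
\item If the image of a word or sequence $x$ begins with $ym$, then $x$ begins with $a_j(ym)$ for some $j$, and for this $j$ we have $u_j(y,m)\preceq x$.
\item Every $z\in[ym]$ has an $F$-preimage in $[u_j(y,m)]$.
\item If $m'$ is resolving, $ym\preceq y'm'$ and $\abs y\leq\abs{y'}$, then $u_j(y,m)\preceq u_j(y',m')$.
\item For each $p\geq0$, the map $(y,j)\mapsto u_j(y,m)$ is a bijection from $A^p\times\{1,\dots,I\}$ onto $A^p\{a_1(m),\dots,a_I(m)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{concat}, $\nu(a,ym)$ equals $R$ times the number of $u\in S(a,y)$ with $\nu(\suf(u),m)>0$. This number is therefore $1$ for $a=a_j(ym)$ and $0$ for all other $a$. This proves existence and uniqueness, as well as parts 1 and 4.

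For $u=u_j(y,m)$ and every word $z'$ we have $\nu(\suf(u),mz')=R>0$, so part 2 follows by compactness. For part 3, extend $u_j(y',m')$ to a word with image $y'm'$. It begins with $a_j(y'm')=a_j(ym)$, so part 1 applies.
\end{proof}

Let $b_j$ be the number of non-resolving words of length $j$. This sequence is submultiplicative, so $\lambda=\lim_jb_j^{1/j}$ exists. Non-resolving words avoid a fixed factor, and hence $\lambda<N$. For a $\mu$-random configuration $x$ define the \emph{gap}
\[g=\min\{j\geq0\mid x[-j,0)\mbox{ is resolving}\}.\]
Then $\Prob(g>j)=b_jN^{-j}$, so $\E\rho^g<\infty$ whenever $1<\rho<N/\lambda$.

\begin{theorem}\label{speed}
For every $n$ there are independent random variables $g_1,\dots,g_n$ on $(A^\Z,\mu)$, each distributed as $g$, such that $\widehat\Lambda_n\leq g_1+\dots+g_n$ almost everywhere. In particular the average inverse Lyapunov exponent of $F$ is at most $\E g<\infty$, and $\limsup_n\widehat\Lambda_n(x)/n\leq\E g$ for almost every $x$.
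\end{theorem}
\begin{proof}
Let $p_n=1$. For $t=n,\dots,1$ let $g_t$ be the least number for which $F^t(x)[p_t-g_t,p_t)$ is resolving, and let $p_{t-1}=p_t-g_t$.

For any \emph{fixed} integers $q_0\leq\dots\leq q_n$, the words $F^t(x)[q_{t-1},q_t)$ with $1\leq t\leq n$ are independent and uniformly distributed. Indeed, $F(x)$ has distribution $\mu$, and the words with $t\geq2$ depend only on $F(x)[q_1,\infty)$. They are thus independent of the first word, and we may apply induction to $F(x)$. When $q_n=1$, the event that $p_t=q_t$ for all $t$ imposes one separate condition on each of these words. Its probability is $\prod_t\Prob(g=q_t-q_{t-1})$, so the $g_t$ are almost surely finite, independent and distributed as $g$.

Now let $x'$ be left asymptotic to $x$, and suppose that $F^t(x)$ and $F^t(x')$ agree to the left of $p_t$. Choose $q\leq p_{t-1}$ so that $F^{t-1}(x)$ and $F^{t-1}(x')$ agree to the left of $q+r$. Apply Lemma \ref{branch}(1) with $y=F^t(x)[q,p_{t-1})$ and $m=F^t(x)[p_{t-1},p_t)$. It shows that $F^{t-1}(x)$ and $F^{t-1}(x')$ agree to the left of $p_{t-1}$. By induction, agreement of $F^n(x)$ and $F^n(x')$ to the left of $1$ implies agreement of $x$ and $x'$ to the left of $p_0=1-\sum_tg_t$. This is the claimed inequality. The almost sure bound follows from Chernoff's inequality and the Borel--Cantelli lemma.
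\end{proof}

The number $I$ also bounds the forward speed from below.

\begin{proposition}\label{forward}
For all $x\in A^\Z$ and $n\geq1$ we have $\Lambda_n^-(x)\geq n\log_NI$.
\end{proposition}
\begin{proof}
The first $nr$ letters of a word $u$ determine the first $r$ letters of each of $u,f(u),\dots,f^{n-1}(u)$. Hence at most $R^n$ words share their first $nr$ letters and their image under $f^n$. Let $s=\Lambda_n^-(x)\leq nr$. All $N^{nr-s}$ extensions of $x[-nr,s+1)$ to the interval $[-nr,nr+1)$ have the same image under $f^n$. Therefore $N^{nr-s}\leq R^n$, that is, $N^s\geq I^n$.
\end{proof}

\begin{example}\label{examples}
For the CA that multiplies by $p$ in base $pq$ we have $r=1$, $R=q$ and $I=p$. Thus the average exponent $\log_{pq}p$ found in \cite{Kop20} is a lower bound at every configuration.

For an example that is not right-closing, let $A=\{0,1,2\}$ and
\[f(a,b)=\begin{cases}a+b\bmod2&\mbox{if }a,b\in\{0,1\},\\a&\mbox{otherwise.}\end{cases}\]
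This CA is surjective because $f$ is a permutation in its first variable. It maps $\cdots22000\cdots$ and $\cdots22111\cdots$ to the same configuration. Here $R=3$ and $I=1$. A word is resolving exactly when it contains the letter $2$, so $\lambda=2$. The product of this CA and its mirror image is closing in neither direction.
\end{example}

\section{Isomorphism with a Full Shift}

In this section we compose $F$ with a shift that is faster than the inverse branches. For the rest of the paper fix $\rho>1$ with $B=\E\rho^g<\infty$, and fix $k\geq1$ so large that
\begin{equation}\label{theta}
\theta=RB\rho^{-k}<1.
\end{equation}
We denote
\[G=\sigma^kF,\qquad C=A^k\times\{1,\dots,I\},\qquad D=\abs C=N^kI.\]

\begin{remark}\label{computable}
A threshold for $k$ can be computed from $f$. For a word $y$, consider the matrix whose entry $(a,a')$ counts the words $u\in S(a,y)$ with $\suf(u)=a'$. These matrices have entries at most $N^r$, so they form a finite monoid. By enumerating it we find $R$ and a resolving word $m$ of some length $M\geq1$. Reading $x$ leftwards in blocks of length $M$ shows that $g$ is at most $M$ times a geometric random variable with parameter $N^{-M}$. For $\rho=(1-N^{-M}/2)^{-1/M}$ this gives $B\leq2$. Hence \eqref{theta} holds for all $k>2MN^M\ln(2R)$.
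\end{remark}

Since $G^t(x)[i]$ depends only on $x[i+tk,\infty)$, a bi-infinite $G$-orbit in $A^\Z$ is determined by the right halves of its configurations. Consequently a $G$-invariant measure on $A^\Z$ is determined by its projection to $A^\N$. The two measure preserving systems have the same natural extension, and therefore the same entropy. We will mostly work on $A^\N$.

\begin{definition}
Let $x\in A^\N$ be such that $G(x)$ has a resolving prefix $w$. Then $x[k,k+r)=a_j(w)$ for some $j$ that does not depend on $w$, and we define $c(x)=(x[0,k),j)\in C$. The \emph{code} of $x$ is $\psi(x)=(c(G^t(x)))_{t\geq0}\in C^\N$, provided that all its terms are defined.

Let $c=(v,j)\in C$. If $w$ is resolving, write $w=ym$ where $m$ is the shortest resolving suffix of $w$, and let
\[\Phi_c^+(w)=v\,u_j(y,m),\qquad\Phi_c(w)=v\,u_j(y,m)[0,\abs y).\]
If $w$ is not resolving, let $\Phi_c(w)=v$.
\end{definition}

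Informally, $\Phi_c(w)$ is a prefix of $x$ that we can recover when we know $c(x)=c$ and $w\preceq G(x)$. The last $r$ letters of $\Phi_c^+(w)$ are discarded in order to keep the recovered word uniformly distributed.

\begin{lemma}\label{phi}
Let $c\in C$.
\begin{enumerate}
\item If $w\preceq w'$, then $\Phi_c(w)\preceq\Phi_c(w')$. If in addition $w$ is resolving, then $\Phi_c^+(w)\preceq\Phi_c^+(w')$.
\item If $c(x)=c$ and $w\preceq G(x)$, then $\Phi_c(w)\preceq x$.
\item If $w$ is resolving, then $[w]\subseteq G([\Phi_c^+(w)])$, and every $x\in[\Phi_c^+(w)]$ with $G(x)\in[w]$ satisfies $c(x)=c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts 1 and 2 are clear when $w$ is not resolving. Otherwise let $w=ym$ and $w'=y'm'$ as in the definition. The suffix of $w'$ that starts at position $\abs y$ is resolving, so $\abs y\leq\abs{y'}$. Since $G(x)=F(\sigma^kx)$, the three parts follow from parts 3, 1 and 2 of Lemma \ref{branch}, respectively.
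\end{proof}

We say that a word is \emph{$L$-good} if it is resolving and has length at least $L$. Let $c_1,c_2,\dots$ be independent and uniformly distributed in $C$, and define
\[w_0=\epsilon,\qquad w_t=\Phi_{c_t}(w_{t-1}),\qquad\ell_t=\abs{w_t}.\]
Let $K_t$ be the number of non-resolving words among $w_0,\dots,w_{t-1}$. The weight $R^{K_t}$ in the next lemma will be needed when we count traces.

\begin{lemma}\label{walk}
Conditionally on $\ell_t$ and $K_t$, the word $w_t$ is uniformly distributed in $A^{\ell_t}$. Moreover, for all $t,L\geq0$,
\begin{align}
\E\big[R^{K_t};\ \ell_t<L\big]&\leq\rho^L\theta^t,\label{short}\\
\E\big[R^{K_t};\ w_t\mbox{ is not resolving}\big]&\leq B\theta^t.\label{nonres}
\end{align}
\end{lemma}
\begin{proof}
We use induction on $t$, the case $t=0$ of the first claim being trivial. Condition on $\ell_{t-1}=\ell$ and on $K_{t-1}$. We may then realize $w_{t-1}$ as $x[-\ell,0)$ for a $\mu$-random $x$ with gap $g$.

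If $g>\ell$, then $w_t$ is uniform in $A^k$ and $K_t=K_{t-1}+1$. If $g\leq\ell$, then $K_t=K_{t-1}$ and $w_{t-1}=ym$ with $\abs m=g$. The value of $g$ is determined by the suffix $m$ alone, so conditionally on $m$ the word $y$ is uniform in $A^{\ell-g}$. By Lemma \ref{branch}(4), $w_t$ is then uniform in $A^{k+\ell-g}$. This proves the first claim.

In both cases $\ell_t\geq k+\ell-g$ and $K_t\leq K_{t-1}+1$. Therefore
\[\E\big[R^{K_t}\rho^{-\ell_t}\big]\leq R\rho^{-k}\,\E[\rho^g]\;\E\big[R^{K_{t-1}}\rho^{-\ell_{t-1}}\big]=\theta\,\E\big[R^{K_{t-1}}\rho^{-\ell_{t-1}}\big],\]
and so $\E[R^{K_t}\rho^{-\ell_t}]\leq\theta^t$. This implies \eqref{short}. It also implies \eqref{nonres}, because a uniform word of length $\ell$ is non-resolving with probability $\Prob(g>\ell)\leq B\rho^{-\ell}$.
\end{proof}

For a sequence $\omega$ over $C$ of length at least $n$ denote
\[\varphi_n(\omega)=\Phi_{\omega_0}\circ\dots\circ\Phi_{\omega_{n-1}}(\epsilon).\]
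By Lemma \ref{phi}(1) we have $\varphi_n(\omega)\preceq\varphi_{n+1}(\omega)$. When $\omega\in C^\N$ and the lengths of these words tend to infinity, we denote their limit by $\varphi(\omega)\in A^\N$.

\begin{theorem}\label{bernoulli}
The map $\psi$ is a finitary isomorphism from $(A^\N,\mu,G)$ to the one-sided uniform Bernoulli shift on $D$ symbols, and its inverse is $\varphi$. In particular, the natural extension of $(A^\Z,\mu,G)$ is a Bernoulli shift and $h_\mu(G)=\log D$.
\end{theorem}
\begin{proof}
Let $\omega\in C^\N$ be uniformly distributed. Then $\varphi_n(\omega)$ has the same distribution as $w_n$. By \eqref{short}, the symbols $\omega_0,\dots,\omega_{n-1}$ determine the first $L$ letters of the limit, except with probability at most $\rho^L\theta^n$. Thus $\varphi$ is defined almost everywhere and is finitary. For every word $u$, Lemma \ref{walk} gives
\[\Prob(u\preceq\varphi_n(\omega))=N^{-\abs u}\,\Prob(\ell_n\geq\abs u)\longrightarrow N^{-\abs u},\]
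so $\varphi(\omega)$ has distribution $\mu$.

Suppose that both $\varphi(\omega)$ and $\varphi(\sigma\omega)$ are defined. The length of $\varphi_{n+1}(\omega)=\Phi_{\omega_0}(\varphi_n(\sigma\omega))$ tends to infinity. Hence $\varphi_n(\sigma\omega)$ is resolving for large $n$, and its factorization $y_nm_n$ satisfies $\abs{y_n}\to\infty$. The words $\Phi^+_{\omega_0}(\varphi_n(\sigma\omega))$ increase with $n$ and extend $\varphi_{n+1}(\omega)$, so they are prefixes of $\varphi(\omega)$. It follows that $y_n\preceq G(\varphi(\omega))$ for all large $n$. Therefore $G(\varphi(\omega))=\varphi(\sigma\omega)$, and $c(\varphi(\omega))=\omega_0$ by Lemma \ref{phi}(3).

We conclude that $\psi(\varphi(\omega))=\omega$ almost surely, so $\varphi$ is an isomorphism with inverse $\psi$. Whenever $c(x)$ is defined, it is determined by a finite prefix of $x$, so $\psi$ is finitary too.
\end{proof}

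\section{Topological Entropy}

The isomorphism of the previous section ignores a set of measure zero, and such a set could in principle carry more entropy than $\mu$. In this section we show that it carries less.

From now on the trace of $x\in A^\N$ means the sequence $\tau_t(x)=G^t(x)[0,k+r)$, $t\geq0$. Let $\Tr_n$ be the set of all traces $(\tau_0(x),\dots,\tau_{n-1}(x))$ of length $n$. We recover prefixes of $x$ from its trace by setting $d_0(x)=\epsilon$ and
\[d_{n+1}(x)=\begin{cases}\Phi_{c(x)}(d_n(G(x)))&\mbox{if }d_n(G(x))\mbox{ is resolving},\\x[0,k)&\mbox{otherwise.}\end{cases}\]
Induction and Lemma \ref{phi} show that $d_n(x)\preceq d_{n+1}(x)\preceq x$, and in particular that $c(x)$ is defined in the first case. In that case $c(x)$ and $\tau_0(x)$ determine each other once $d_n(G(x))$ is known. Hence $d_n(x)$ depends only on the trace $\tau\in\Tr_n$ of $x$, and we also write $d(\tau)$ for it. If $\psi(x)$ is defined, then
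\begin{equation}\label{agree}
d_n(x)=\varphi_n(\psi(x)).
\end{equation}

\begin{lemma}\label{traces}
For every set $U$ of words,
\[\abs{\{\tau\in\Tr_n\mid d(\tau)\in U\}}\leq D^n\,\E\big[R^{K_n};\ w_n\in U\big].\]
\end{lemma}
\begin{proof}
Fix a bijection $a\mapsto(j(a),e(a))$ from $A^r$ to $\{1,\dots,I\}\times\{1,\dots,R\}$. Let $\tau\in\Tr_n$ be the trace of $x$, and put $z_t=d_{n-t}(G^t(x))$. For $0\leq t<n$ write $\tau_t=va$ with $\abs v=k$. If $z_{t+1}$ is resolving, let $\omega_t=c(G^t(x))$. Otherwise let $\omega_t=(v,j(a))$ and record the digit $e(a)$.

In both cases $z_t=\Phi_{\omega_t}(z_{t+1})$. Thus $z_n,\dots,z_0$ are the words $w_0,\dots,w_n$ that correspond to the choices $c_i=\omega_{n-i}$, and exactly $K_n$ digits are recorded. The word $\omega\in C^n$ and the recorded digits together determine $\tau$. Each $\omega$ therefore arises from at most $R^{K_n}$ traces.
\end{proof}

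\begin{theorem}\label{entropy}
The topological entropy of $G=\sigma^kF$ on $A^\Z$ is
\[h(G)=k\log N+\log I,\]
and $\mu$ is the only $G$-invariant probability measure with this entropy.
\end{theorem}
\begin{proof}
By \eqref{nonres},
\[\E R^{K_{t+1}}-\E R^{K_t}=(R-1)\,\E\big[R^{K_t};\ w_t\mbox{ is not resolving}\big]\leq RB\theta^t.\]
Lemma \ref{traces} now gives $\abs{\Tr_n}\leq(1+RB/(1-\theta))D^n$. The trace of a configuration on any interval $[i,j)$ is determined by its initial word on $[i,j)$ together with its trace on $[j,j+k+r)$. Since $G$ commutes with $\sigma$, it follows that $h(G)\leq\log D$. Equality holds by Theorem \ref{bernoulli}.

For uniqueness it suffices, by the ergodic decomposition, to consider an ergodic measure $\eta$ with $h_\eta(G)=\log D$. Let $H_j$ be the entropy rate under $\eta$ of the trace on $[j,j+k+r)$. By the observation just made, $h_\eta(G)=\sup_jH_j$, so $H_j>\log(D\theta)$ for some $j$. Translating $\eta$ preserves its ergodicity and its entropy, and a translate equals $\mu$ only if $\eta$ does. We may therefore assume that $H_0>\log(D\theta)$. Let $\eta^+$ be the projection of $\eta$ to $A^\N$.

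We claim that $\abs{d_n(x)}\to\infty$ for $\eta^+$-almost every $x$. Otherwise there are a number $L$ and a set of positive measure on which $\abs{d_n(x)}<L$ for all $n$. By Lemma \ref{traces} and \eqref{short}, this set has at most $\rho^L(D\theta)^n$ traces of length $n$. The Shannon--McMillan--Breiman theorem then gives $H_0\leq\log(D\theta)$, a contradiction.

By invariance, almost every $x$ satisfies $\abs{d_n(G^t(x))}\to\infty$ for all $t$. For such an $x$ the word $d_n(G^{t+1}(x))$ is resolving when $n$ is large, so $\psi(x)$ is defined. By \eqref{agree} we have $x=\varphi(\psi(x))$. Thus $\psi$ is an isomorphism from $(A^\N,\eta^+,G)$ to a shift-invariant measure on $C^\N$ of entropy $\log D$. The only such measure is the uniform one, and its image under $\varphi$ is $\mu$. Hence $\eta^+=\mu$, and therefore $\eta=\mu$.
\end{proof}

\begin{remark}
Some lower bound on $k$ is necessary. For the second CA of Example \ref{examples}, the choice $\rho=4/3$ gives $B=4$, so $h(\sigma^kF)=k\log3$ for all $k\geq9$. For $k=1$ the formula fails. On $\{0,1\}^\Z$ the map $\sigma F$ acts by the rule $x[i+1]+x[i+2]\bmod2$, whose entropy is $\log4$.
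\end{remark}

\section{Periodic Points}

In this section we close up codes into periodic traces and then extend the periodicity over a long window. Let $\Per_n$ be the set of tuples $\tau=(\tau_t)_{t\in\Z/n\Z}$ for which some $x\in A^\N$ satisfies $\tau_t(x)=\tau_{t\bmod n}$ for all $t\geq0$. We say that such an $x$ \emph{realizes} $\tau$. Every cyclic rotation of $\tau\in\Per_n$ is an element of $\Tr_n$.

For $\omega\in C^n$, with indices taken modulo $n$, let
\[z_t(\omega)=\varphi_n(\omega_t\omega_{t+1}\cdots\omega_{t+n-1}).\]
We call $\omega$ \emph{$L$-good} if all the words $z_t(\omega)$ are $L$-good. Every rotation of a uniformly random $\omega$ is again uniformly random. By Lemma \ref{walk},
\begin{equation}\label{good}
\mbox{all but at most }n(\rho^L+B)(D\theta)^n\mbox{ words of }C^n\mbox{ are $L$-good.}
\end{equation}

\begin{lemma}\label{close}
Let $L\geq k+r$ and let $\omega\in C^n$ be $L$-good. There is an $x\in A^\N$ such that $z_t(\omega)\preceq G^t(x)$ for all $t\geq0$. The trace $\tau^\omega\in\Per_n$ of $x$ satisfies $d(\tau^\omega)=z_0(\omega)$, and distinct $L$-good words $\omega$ give distinct traces.
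\end{lemma}
\begin{proof}
Write $z_t=z_t(\omega)$. The word $\Phi_{\omega_t}(z_{t+1})$ equals $\varphi_{n+1}(\omega_t\cdots\omega_{t+n})$, so it extends $z_t$. Hence the cylinder $X_t=[\Phi^+_{\omega_t}(z_{t+1})]$ is contained in $[z_t]$. By Lemma \ref{phi}(3),
\[G(X_t)\supseteq[z_{t+1}]\supseteq X_{t+1}.\]
By compactness there is an $x$ with $G^t(x)\in X_t$ for all $t\geq0$. Its trace has period $n$ because $\abs{z_t}\geq k+r$.

Lemma \ref{phi}(3) also gives $c(G^t(x))=\omega_t$, so $d_n(G^t(x))=z_t$ by \eqref{agree}. The trace therefore determines all the words $z_t$. Together with $\tau_t(x)$, the resolving word $z_{t+1}$ determines $\omega_t$.
\end{proof}

\begin{theorem}\label{count}
We have
\[D^n-n(\rho^{k+r}+B)(D\theta)^n\leq\abs{\Per_n}\leq D^n+nB(D\theta)^n.\]
In particular $\abs{\Per_n}/D^n\to1$ exponentially fast.
\end{theorem}
\begin{proof}
The lower bound follows from \eqref{good} and Lemma \ref{close}.

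By Lemma \ref{traces} and \eqref{nonres}, at most $nB(D\theta)^n$ elements of $\Per_n$ have a rotation $\tau'$ for which $d(\tau')$ is not resolving. Let $\tau$ be any other element, realized by $x$. All the words $d_n(G^t(x))$ are resolving, and they repeat with period $n$. Hence $\psi(x)$ is defined and is the periodic repetition of some $\omega\in C^n$. By \eqref{agree} we have $d_n(G^{t+1}(x))=z_{t+1}(\omega)$. This word and $\omega_t$ determine $\tau_t$, so there are at most $D^n$ such elements $\tau$.
\end{proof}

The trace of a configuration determines its trace one cell further to the left. For $\tau\in\Per_n$ define $E(\tau)$ by
\[E(\tau)_t=f\big(\tau_{t-1}[k-1,k+r)\big)\;\tau_t[0,k+r-1).\]
The local rule of $G$ gives the following two facts.
\begin{itemize}
\item[(a)] If $x$ realizes $\tau$ and $b$ is the first letter of $E(\tau)_0$, then $bx$ realizes $E(\tau)$. In particular $E(\Per_n)\subseteq\Per_n$.
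\item[(b)] If the words $G^t(x)[0,k+r+1)$ repeat with period $n$, then the trace of $x$ is the image under $E$ of the trace of $\sigma(x)$.
\end{itemize}
The point of the next proof is that $E$ is almost a permutation of $\Per_n$.

\begin{theorem}\label{closing}
For every word $w$ there is a constant $\kappa>0$ with the following property. For all sufficiently large $n$ there is an $x\in A^\Z$ with $x[0,\abs w)=w$ and
\[G^{t+n}(x)[i]=G^t(x)[i]\qquad\mbox{for all }t\geq0\mbox{ and all }i\leq\kappa\,\theta^{-n}/n.\]
\end{theorem}
\begin{proof}
Let $L=\max\{\abs w,k+r+1\}$. By (b) and Lemma \ref{close}, the trace $\tau^\omega$ belongs to $E(\Per_n)$ for every $L$-good $\omega$. From \eqref{good} and Theorem \ref{count} we get
\[\abs{\Per_n}-\abs{E(\Per_n)}\leq\Delta_n,\qquad\mbox{where }\Delta_n=n(\rho^L+2B)(D\theta)^n.\]
For a subset $Q\subseteq\Per_n$, the difference $\abs Q-\abs{E(Q)}$ is the sum of $\abs{Q\cap E^{-1}(\tau)}-1$ over $\tau\in E(Q)$. It increases with $Q$, so it is at most $\Delta_n$. Applying this to the sets $Q=E^i(\Per_n)$ shows that
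\[\abs{\Per_n\setminus E^j(\Per_n)}\leq j\Delta_n\qquad\mbox{for all }j\geq0.\]
Let $\kappa=N^{-\abs w}/(2\rho^L+4B)$ and $j=\lfloor\kappa\,\theta^{-n}/n\rfloor$. Then $j\Delta_n\leq\frac12N^{-\abs w}D^n$.

By Lemma \ref{walk} and \eqref{good}, the proportion of $\omega\in C^n$ that are $L$-good and satisfy $w\preceq z_0(\omega)$ tends to $N^{-\abs w}$. These words give distinct traces $\tau^\omega$. For large $n$ at least one of those traces therefore lies in $E^j(\Per_n)$. We have found $\tau'\in\Per_n$ such that $\tau=E^j(\tau')$ satisfies $w\preceq d(\tau)$.

Choose a sequence that realizes $\tau'$ and place it at the positions $[j,\infty)$. Extend it indefinitely to the left by means of (a). In the resulting configuration $x\in A^\Z$, the half $x[i,\infty)$ realizes $E^{j-i}(\tau')$ for every $i\leq j$. Thus every cell $i\leq j$ has temporal period $n$. Finally, $x[0,\infty)$ realizes $\tau$, so it begins with $d(\tau)$ and hence with $w$.
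\end{proof}

A configuration is \emph{jointly periodic} if it is periodic under both $\sigma$ and $F$. The next corollary shows how long the window has to be in order to produce such configurations. Its second claim is due to Boyle and Kitchens \cite{BK99}.

\begin{corollary}\label{dense}
If $\theta^{-1}>D$, then the jointly periodic points of $F$ are dense. If $F$ is right-closing, then $\rho$ and $k$ can be chosen so that this inequality holds.
\end{corollary}
\begin{proof}
If $\theta^{-1}>D$, then in the previous proof $j\geq\abs{\Per_n}$ for large $n$. The trace $\tau$ then lies on a cycle of $E$, say $E^p(\tau)=\tau$. By (a), the configuration $x$ is spatially periodic with period $p$ to the left of the origin. The configurations $\sigma^{-ip}(x)$ converge as $i\to\infty$ to some $x^*$ with $\sigma^p(x^*)=x^*$ and $G^n(x^*)=x^*$. The right half of $x^*$ realizes $\tau$, so it begins with $w$. Moreover $F^{np}(x^*)=\sigma^{-knp}G^{np}(x^*)=x^*$. As $w$ was arbitrary, density follows.

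Now let $F$ be right-closing. By compactness there is an $e$ such that any two words in the same set $S(a,y)$ agree except possibly in their last $e$ letters. Suppose that $\abs y\geq e$ and $\nu(a,y)>0$. Choose $a_0,y_0$ with $\nu(a_0,y_0)=R$, choose $u_0\in S(a_0,y_0)$, and let $u=u_0a$. The set $S(a_0,f(u)y)$ has $R$ elements by Lemma \ref{exist}. One of them begins with $u$, so all of them do, and thus $\nu(a,y)=R$.

Every word of length $e$ is therefore resolving, so the gap is bounded and any $\rho>N$ is allowed. Then $\theta D=RBI(N/\rho)^k<1$ for large $k$.
\end{proof}

\begin{remark}
Write $\theta^{-1}=D^\delta$. The window in Theorem \ref{closing} has length $\kappa D^{\delta n}/n$, and Corollary \ref{dense} requires $\delta>1$. As $k\to\infty$, the exponent $\delta$ tends to $\log_N\rho$. When there are infinitely many non-resolving words, we have $\lambda\geq1$, and $\delta$ can be brought arbitrarily close to $1-\log_N\lambda$ but not beyond it.
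\end{remark}

\section{Conclusions}

We have shown that the inverse branches of any surjective CA $F$ have a finite average Lyapunov exponent. As a consequence, for large $k$ the measure theoretical structure, the topological entropy and the asymptotic number of periodic traces of $\sigma^kF$ are all governed by the single integer $N^kI$. By reflection, the same conclusions hold for large negative powers of the shift, with the left Welch index in place of the right one.

Our closing lemma stops short of the dense periodic points conjecture. When $\lambda=1$, the exponent $\delta$ comes arbitrarily close to the value that is needed, so this is a natural next case.

\begin{problem}
Are the jointly periodic points of $F$ dense whenever the number of non-resolving words grows subexponentially?
\end{problem}

Remark \ref{computable} gives a computable threshold for the entropy formula. In view of \cite{HKC92,Kop20}, the best threshold may be harder to find.

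\begin{problem}
Given a surjective CA $F$, can one compute the least $k_0\geq0$ such that $h(\sigma^kF)=k\log N+\log I$ for all $k\geq k_0$?
\end{problem}

Resolving words rely on the one-dimensional geometry, and we do not know what should replace them in higher dimensions.

\begin{problem}
Let $F$ be a surjective CA on $A^{\Z^d}$ with $d\geq2$. Is there always a translation whose composition with $F$ has a Bernoulli natural extension for the uniform measure?
\end{problem}

\end{document}
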